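\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\PV}{\mathrm{P.V.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Bifurcation from the bubbles for the nonlocal Liouville equation]{A short proof of bifurcation from the bubbles \\ for the nonlocal Liouville equation in $\mathbb{R}$}
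\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Battaglia, Cozzi, Fern\'andez \& Pistoia showed that each non-degenerate critical point of the harmonic extension of $\kappa$ generates, for small $\e$, a solution of
$$
(-\Delta)^{\frac12} u = (1+\e\kappa(x))\,e^u \quad \mbox{in } \R.
$$
We prove their theorem by applying the implicit function theorem once, on the circle and around a single fixed bubble. The operator to be inverted is read off from two Fourier coefficients. The argument needs less regularity of $\kappa$ and gives solutions that are analytic in $\e$. We also include a short derivation of their multiplicity theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent This note is concerned with the existence of solutions to the nonlocal Liouville equation
\begin{equation}\label{maineq}
(-\Delta)^{\frac12} u = (1+\e\kappa(x))\,e^u \quad \mbox{in } \R,
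\end{equation}
where $\e$ is a small real number, $\kappa:\R\to\R$ is bounded and locally H\"older continuous, and
$$
(-\Delta)^{\frac12}u(x) := \frac1\pi \lim_{\delta\to0^+}\int_{|x-y|>\delta}\frac{u(x)-u(y)}{(x-y)^2}\,dy .
$$
Solutions are understood in the classical sense: they have a locally H\"older continuous derivative and satisfy \eqref{maineq} at every point.

Geometrically, solving \eqref{maineq} amounts to finding a flat conformal metric on the half-plane whose boundary has geodesic curvature $1+\e\kappa$, see \cite{DMR15}. The equation also describes ground-state solitons of the Calogero-Moser derivative NLS. Ahrend \& Lenzmann \cite{AL22} used this fact to obtain uniqueness for a class of symmetric-decreasing curvatures. That uniqueness fails for other curvatures was shown by Battaglia, Cozzi, Fern\'andez \& Pistoia \cite{BCFP}, and our purpose is to give a simpler proof of their main theorem.

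When $\e=0$, equation \eqref{maineq} is solved by the \textit{bubbles}
$$
\U_{\mu,\xi}(x) := \log\left(\frac{2\mu}{\mu^2+(x-\xi)^2}\right), \qquad (\xi,\mu)\in\R^2_+ := \R\times(0,+\infty).
$$
The bubbles that survive the perturbation are selected by the harmonic extension of $\kappa$,
\begin{equation}\label{Gamma}
\Gamma(\xi,\mu) := \frac1\pi\int_\R\frac{\kappa(\xi+\mu y)}{1+y^2}\,dy = \frac1\pi\int_\R\frac{\mu\,\kappa(x)}{\mu^2+(x-\xi)^2}\,dx .
\end{equation}
As usual, a critical point of $\Gamma$ is called non-degenerate if $\det D^2\Gamma\neq0$ there.

\begin{theorem}\label{mainthm}
Suppose that $\Gamma$ has a non-degenerate critical point $(\xi_\star,\mu_\star)\in\R^2_+$. Then one can find $\e_0\in(0,1)$ and $C>0$ such that, whenever $|\e|\le\e_0$, equation \eqref{maineq} has a solution
$$
u_\e=\U_{\mu_\star,\xi_\star}+\phi_\e \qquad \mbox{with} \qquad \|\phi_\e\|_{L^\infty(\R)}\le C|\e| .
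$$
Moreover, the map $\e\mapsto\phi_\e\in L^\infty(\R)$ is real analytic.
\end{theorem}

This contains \cite[Theorem 1.1]{BCFP}. There, $\kappa\in C^{1,\alpha}(\R)\cap L^\infty(\R)$, $\e>0$, and the solution is $\U_{\mu_\e,\xi_\e}+\phi_\e$, with the same bound on $\phi_\e$ and with $(\xi_\e,\mu_\e)\to(\xi_\star,\mu_\star)$. Here we may take $(\xi_\e,\mu_\e)=(\xi_\star,\mu_\star)$. As in \cite{BCFP}, $\kappa$ is not required to have limits at infinity.

Non-uniqueness follows as soon as $\Gamma$ has several non-degenerate critical points. For completeness, we also recover the criterion of \cite[Theorem 1.4]{BCFP}. Given $\beta\in(0,1)$, let $C^2_{*,\beta}(\R)$ be the space of $C^2$ functions with finite norm $\|\kappa\|_{L^\infty}+\|(1+|x|^{2+\beta})\kappa'\|_{L^\infty}+\|\kappa''\|_{L^\infty}$.

\begin{theorem}\label{main2}
Let $\kappa_0\in C^2_{*,\beta}(\R)$ be such that
\begin{equation}\label{infty}
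x\kappa_0'(x)<0 \ \mbox{ for all large } |x| \qquad \mbox{and} \qquad \int_\R x\kappa_0'(x)\,dx<0 .
\end{equation}
Suppose that the zeros of $\kappa_0'$ consist of $N+1$ global maximum points and $N$ global minimum points of $\kappa_0$, and set $\kappa_t(x):=\kappa_0(x)+t/(1+x^2)$. Then, for each sufficiently small $t\ne0$ there is $\e_t\in(0,1)$ such that, for $\kappa=\kappa_t$ and $|\e|\le\e_t$, equation \eqref{maineq} has at least $N$ solutions, each equal to a bubble plus a bounded function.
\end{theorem}

Since $\kappa_t\to\kappa_0$ in $C^2_{*,\beta}(\R)$ as $t\to0$, this provides the approximating sequence in \cite[Theorem 1.4]{BCFP}.

To our knowledge, the only previous proof of \cite[Theorem 1.1]{BCFP} is the original one. It is a Lyapunov-Schmidt reduction along the family of bubbles, in the tradition of Ambrosetti, Garc\'ia Azorero \& Peral \cite{AAP99} and Grossi \& Prashanth \cite{GP05}. The later papers \cite{BCP23,BP24} treat related problems by the same method. In \cite{BCFP} the linearized operator is inverted in weighted spaces on $\R$, by means of barriers and approximate kernel elements from \cite{CF24}, a compactness argument, and an exhaustion by intervals. A projected equation is then solved for each $(\xi,\mu)$, its solution is shown to be continuous in $(\xi,\mu)$, and the parameters are adjusted through Brouwer's theorem.

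We avoid these steps thanks to two observations. First, on the circle the linearized operator is the Fourier multiplier $|n|-1$. If it is regarded as a map from $H^1$ to $L^2$, the behaviour of $\kappa$ at infinity plays no role. Second, there is no need to move the bubble. The kernel of this multiplier is spanned by $\cos\theta$ and $\sin\theta$, so the square of any element of the kernel is orthogonal to the kernel. As a result, all that is left of the finite-dimensional problem is one \emph{linear} equation for one complex number, and its coefficient is nonzero exactly when the critical point is non-degenerate.

The tools we use are not new. The passage between the line and the circle for this equation is found in Da Lio, Martinazzi \& Rivi\`ere \cite{DMR15}, and stereographic projection is used to compute the kernels of linearized operators in \cite{DPS13} and \cite[Appendix B]{CF24}. Dividing by a small parameter before applying the implicit function theorem is familiar from Crandall \& Rabinowitz \cite{CR71}. The operator in Lemma \ref{linlem} is an instance of the $2$-factor operator of $p$-regularity theory, see \cite{BTM08}. No result from these papers is needed, however. The proof of Theorem \ref{mainthm} relies only on the implicit function theorem and on textbook properties of the Hilbert transform.

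In the proof of Theorem \ref{main2} we count critical points by the argument principle, a classical technique surveyed in \cite{M16}. The idea of using the sign of the radial derivative of $\Gamma$ at infinity comes from \cite{AAP99,BCFP}, and the perturbation $t/(1+x^2)$ comes from \cite[Lemma 4.10]{BCFP}.

\subsection*{Organization of the paper}
Section \ref{sec2} contains the whole proof of Theorem \ref{mainthm}. We invert the relevant linear operator in Subsection \ref{subLT}, solve the equation on the circle in Subsection \ref{subNLT}, and return to $\R$ in Subsection \ref{subR}. Theorem \ref{main2} is proved in Section \ref{sec3}. In Section \ref{sec4} we compute the leading term of $\phi_\e$.

\section{Proof of Theorem \ref{mainthm}}\label{sec2}

\noindent We may assume that $(\xi_\star,\mu_\star)=(0,1)$. Indeed, $\tilde\kappa(y):=\kappa(\xi_\star+\mu_\star y)$ has harmonic extension $\Gamma(\xi_\star+\mu_\star\xi,\mu_\star\mu)$, and if $\U_{1,0}+\phi$ solves \eqref{maineq} for $\tilde\kappa$, then $\U_{\mu_\star,\xi_\star}+\phi\big((\cdot-\xi_\star)/\mu_\star\big)$ solves it for $\kappa$. Set
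$$
\U:=\U_{1,0}, \qquad \vartheta(x):=2\arctan x, \qquad \mbox{so that} \qquad \vartheta'=e^{\U} \quad \mbox{and} \quad e^{i\vartheta(x)}=\frac{i-x}{i+x}.
$$
Let $\T:=\R/2\pi\Z$ and define $k\in L^\infty(\T)$ by $k\circ\vartheta=\kappa$. We work in the real spaces $L^2(\T)$ and $H^1(\T)\hookrightarrow L^\infty(\T)$. We write $\hat g_n:=\frac1{2\pi}\int_{-\pi}^{\pi}g(\theta)e^{-in\theta}\,d\theta$, and we denote by $\Lambda:H^1(\T)\to L^2(\T)$ the Fourier multiplier with symbol $|n|$. Our solution will be $u=\U+v\circ\vartheta$, where $v$ solves
\begin{equation}\label{circleeq}
\Lambda v+1=(1+\e k)\,e^v \quad \mbox{in } \T .
\end{equation}
We first express the hypothesis on $\Gamma$ in terms of $k$.

\begin{lemma}\label{coefflem}
We have $\hat k_1=0$ and $\hat k_2\ne0$.
\end{lemma}

\begin{proof}
With $\zeta=\xi+i\mu$, the kernel in the last integral of \eqref{Gamma} is $\Im\frac1{x-\zeta}$. Hence
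\begin{equation}\label{Fdef}
F(\zeta):=\partial_\mu\Gamma+i\,\partial_\xi\Gamma=\frac1\pi\int_\R\frac{\kappa(x)}{(x-\zeta)^2}\,dx
\end{equation}
is holomorphic and $\det D^2\Gamma=-|F'|^2$. The non-degenerate critical points of $\Gamma$ are therefore the simple zeros of $F$. For $\theta=\vartheta(x)$ we have $\frac1{x-i}=\frac i2(1+e^{-i\theta})$ and $\frac{dx}{(x-i)^2}=-\frac12e^{-i\theta}d\theta$. Thus
$$
F(i)=-\hat k_1 \qquad \mbox{and} \qquad F'(i)=\frac2\pi\int_\R\frac{\kappa(x)}{(x-i)^3}\,dx=-i\,(\hat k_1+\hat k_2),
$$
and the lemma follows since $i$ is a simple zero of $F$.
\end{proof}

\subsection{Linear theory}\label{subLT}

Let $L:=\Lambda-1$, let $E:=\operatorname{span}\{\cos\theta,\sin\theta\}$, and let $\Pi$ be the orthogonal projection of $L^2(\T)$ onto $E$. The symbol $|n|-1$ of $L$ vanishes for $n=\pm1$ and has modulus at least $(1+|n|)/3$ otherwise. Hence $L:H^1(\T)\to L^2(\T)$ has kernel $E$ and range $E^\perp$. By Lemma \ref{coefflem} we have $\Pi k=0$, so the equation $Lw=k$ is solvable.

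\begin{lemma}\label{linlem}
If $w\in H^1(\T)$ satisfies $Lw=k$, then the operator
$$
A_wh:=Lh+\Pi\big((w+k)h\big)
$$
is an isomorphism from $H^1(\T)$ onto $L^2(\T)$, and $A_w(E)=E$.
\end{lemma}

\begin{proof}
The function $q:=w+k$ equals $\Lambda w$, so $\hat q_0=0$ and $\hat q_2=2\hat w_2=2\hat k_2$. Let $z=ae^{i\theta}+\bar ae^{-i\theta}\in E$, with $a\in\C$. Then $A_wz=\Pi(qz)$ is the element of $E$ whose coefficient of $e^{i\theta}$ is
\begin{equation}\label{key}
\hat q_0\,a+\hat q_2\,\bar a=2\hat k_2\,\bar a .
\end{equation}
As $\hat k_2\ne0$, the operator $A_w$ maps $E$ bijectively onto itself.

If $A_wh=0$, then $Lh\in E\cap E^\perp=\{0\}$, so $h\in E$ and hence $h=0$. Given $g\in L^2(\T)$, choose $h$ with $Lh=g-\Pi g$. Then $g-A_wh\in E=A_w(E)$, so $g$ is in the range of $A_w$. Thus $A_w$ is a bounded linear bijection.
\end{proof}

\subsection{Nonlinear theory}\label{subNLT}

\begin{proposition}\label{circleprop}
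There are $\e_0\in(0,1)$ and a real analytic map $[-\e_0,\e_0]\ni\e\mapsto w_\e\in H^1(\T)$ such that $v=\e w_\e$ solves \eqref{circleeq}.
\end{proposition}

\begin{proof}
Expanding the exponential gives $(1+\e k)e^{\e w}=1+\e(w+k)+\e^2\NN(\e,w)$, where
$$
\NN(\e,w):=\sum_{j=0}^\infty\e^j\left(\frac{w^{j+2}}{(j+2)!}+\frac{k\,w^{j+1}}{(j+1)!}\right).
$$
Since $H^1(\T)\hookrightarrow L^\infty(\T)$, this power series defines a real analytic map $\NN:\R\times H^1(\T)\to L^2(\T)$. The function $v=\e w$ solves \eqref{circleeq} provided that
\begin{equation}\label{weq}
Lw-k-\e\NN(\e,w)=0 .
\end{equation}
Consider instead the equation
$$
G(\e,w):=Lw-k-\e\NN(\e,w)+\Pi\NN(\e,w)=0 .
$$
Applying $\Pi$ to it and using $\Pi L=0$ and $\Pi k=0$, we find $(1-\e)\Pi\NN(\e,w)=0$. Hence, every zero of $G$ with $|\e|<1$ solves \eqref{weq}.

We look for a zero of $G$ with $\e=0$, where $\NN(0,w)=\frac12w^2+kw$. Fix $w^\circ\in H^1(\T)$ with $Lw^\circ=k$. For $z\in E$, the square $z^2$ contains only the frequencies $0$ and $\pm2$, so $\Pi(z^2)=0$. Therefore
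\begin{equation}\label{affine}
G(0,w^\circ+z)=\Pi\NN(0,w^\circ)+A_{w^\circ}z .
\end{equation}
By Lemma \ref{linlem}, we can choose $z\in E$ so that the right-hand side vanishes. Then $w_0:=w^\circ+z$ satisfies $G(0,w_0)=0$ and $Lw_0=k$. By Lemma \ref{linlem} again, $\partial_wG(0,w_0)=A_{w_0}$ is an isomorphism. The analytic implicit function theorem (see, e.g., \cite[Section 15]{D85}) now yields an analytic curve $\e\mapsto w_\e$ through $w_0$, defined for small $|\e|$, with $G(\e,w_\e)=0$.
\end{proof}

\subsection{Back to the real line}\label{subR}

It remains to check that \eqref{circleeq} implies \eqref{maineq}. We use the following classical properties of the Hilbert transform $\HH g(x):=\frac1\pi\,\PV\int_\R\frac{g(y)}{x-y}\,dy$, for which we refer to \cite[Chapter V]{T48} and \cite[Chapter 2]{M53}.
\begin{enumerate}[label=$(\alph*)$,leftmargin=*]
\item\label{Ha} $\HH$ is bounded on $L^2(\R)$ and $\HH^2=-\mathrm{Id}$.
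\item\label{Hb} $\HH g=-ig$ if $g$ is a rational function that vanishes at infinity and has all its poles in $\{\Im\zeta<0\}$.
\item\label{Hc} (Plemelj-Privalov) If $g\in L^2(\R)$ is locally H\"older continuous, then $\HH g$ is defined at every point and is locally H\"older continuous.
\end{enumerate}

\begin{lemma}\label{transferlem}
Let $v\in H^1(\T)$ and $u:=\U+v\circ\vartheta$. Then $u'\in L^2(\R)$ and $\HH u'=e^{\U}\big(1+(\Lambda v)\circ\vartheta\big)$ a.e.\ in $\R$.
\end{lemma}

\begin{proof}
Since $\U'=-2\Re\frac1{x+i}$, property \ref{Hb} gives $\HH\U'=2\Re\frac i{x+i}=e^{\U}$. Next, set $Sg:=(g\circ\vartheta)\,\vartheta'$. As $0<\vartheta'\le2$, the operator $S$ is bounded from $L^2(\T)$ to $L^2(\R)$. We have $(v\circ\vartheta)'=Sv'$, so we must show that $\HH Sv'=S\Lambda v$. Both sides are continuous in $v\in H^1(\T)$ and vanish on constants. Taking real and imaginary parts, it thus suffices to consider $v=e^{in\theta}$ with $n\ge1$. In this case $Sv'$ is the derivative of $\big(\frac{i-x}{i+x}\big)^n$, and \ref{Hb} gives $\HH Sv'=-iSv'=nSv=S\Lambda v$.
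\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{mainthm}]
With $w_\e$ as in Proposition \ref{circleprop}, set $\phi_\e:=\e\,w_\e\circ\vartheta$ and $u:=\U+\phi_\e$. Then $\e\mapsto\phi_\e\in L^\infty(\R)$ is analytic, and $\|\phi_\e\|_{L^\infty(\R)}\le C|\e|$ with $C:=\max_{|\e|\le\e_0}\|w_\e\|_{L^\infty(\T)}$. By Lemma \ref{transferlem} and \eqref{circleeq},
$$
\HH u'=(1+\e\kappa)e^u=:f \quad \mbox{a.e.\ in } \R .
$$
As $u'\in L^2(\R)$, the function $u$ is H\"older continuous, so $f\in L^2(\R)$ is locally H\"older continuous. By \ref{Ha} and \ref{Hc}, the same is true of $u'=-\HH f$, and then of $\HH u'$. Hence $\HH u'=f$ everywhere. Finally, $u$ grows only logarithmically, so an integration by parts gives
\begin{equation}\label{parts}
\int_{|x-y|>\delta}\frac{u(x)-u(y)}{(x-y)^2}\,dy=\int_{|x-y|>\delta}\frac{u'(y)}{x-y}\,dy+\frac{2u(x)-u(x+\delta)-u(x-\delta)}{\delta}.
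\end{equation}
Letting $\delta\to0^+$, we obtain $(-\Delta)^{\frac12}u(x)=\HH u'(x)=f(x)$ for every $x\in\R$, which is \eqref{maineq}.
\end{proof}

\section{The critical points of $\Gamma$. Proof of Theorem \ref{main2}}\label{sec3}

\noindent Let $F_t$ be the holomorphic function \eqref{Fdef} corresponding to $\kappa=\kappa_t$. To apply Theorem \ref{mainthm} we need $N$ simple zeros of $F_t$. We start by counting the zeros of $F_0$.

\begin{lemma}\label{countlem}
Under the assumptions of Theorem \ref{main2}, the function $F_0$ has exactly $N$ zeros in $\{\Im\zeta>0\}$, counted with multiplicity.
\end{lemma}

\begin{proof}
Integrating by parts, we get $F_0(\zeta)=\frac1\pi\int_\R\frac{\kappa_0'(x)}{x-\zeta}\,dx$. Since $\kappa_0'$ is Lipschitz and integrable, the Plemelj formula \cite[Chapter 2]{M53} shows that $F_0$ is continuous up to the real axis, where
$$
F_0=-\HH\kappa_0'+i\kappa_0'=-(-\Delta)^{\frac12}\kappa_0+i\kappa_0' .
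$$
The last equality follows from \eqref{parts} with $\kappa_0$ in place of $u$.

Let $x_1<\dots<x_{2N+1}$ be the zeros of $\kappa_0'$. They are alternately global maximum and global minimum points, beginning with a maximum. Hence $F_0(x_j)$ is negative for odd $j$ and positive for even $j$, while $\Im F_0$ is positive on $(-\infty,x_1)$ and changes sign at each $x_j$. So $F_0$ has no real zeros. The continuous argument of $F_0$ that lies in $(0,\pi)$ on $(-\infty,x_1)$ equals $j\pi$ at $x_j$, and it lies in $J:=\big((2N+1)\pi,(2N+2)\pi\big)$ on $(x_{2N+1},+\infty)$.

By \eqref{infty}, there is $\rho>0$ such that $x\kappa_0'(x)<0$ for $|x|\ge\rho$ and $\int_{-\rho}^\rho x\kappa_0'(x)\,dx<0$. For $\mu=\Im\zeta>0$,
$$
\Im\big(\zeta F_0(\zeta)\big)=\frac\mu\pi\int_\R\frac{x\kappa_0'(x)}{|x-\zeta|^2}\,dx\le\frac{\mu}{\pi|\zeta|^2}\left(\int_{-\rho}^\rho x\kappa_0'(x)\,dx+o(1)\right) \quad \mbox{as } |\zeta|\to+\infty,
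$$
whereas $\Im\big(xF_0(x)\big)=x\kappa_0'(x)$ for real $x$. Thus, for all large $R$, we have $\Im(\zeta F_0)<0$ on the closed upper half-circle of radius $R$. As $\zeta$ runs along it from $R$ to $-R$, the argument of $\zeta F_0$ stays in $J$ and that of $\zeta$ goes from $0$ to $\pi$. Hence the argument of $F_0$ ends in $\big(2N\pi,(2N+1)\pi\big)$. Its total increment along the boundary of the half-disk is therefore $2\pi N$, and we conclude by the argument principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The harmonic extension of $1/(1+x^2)$ is $-\Im\frac1{\zeta+i}$, and so
$$
(\zeta+i)^2F_t(\zeta)=g(\zeta)+t, \qquad \mbox{where } g(\zeta):=(\zeta+i)^2F_0(\zeta).
$$
Near a zero of $g$ of order $m$, the function $g+t$ has $m$ simple zeros for every small $t\ne0$. By Lemma \ref{countlem}, for such $t$ the harmonic extension of $\kappa_t$ has at least $N$ non-degenerate critical points. Theorem \ref{mainthm} attaches a solution to each of them. These solutions lie within $O(|\e|)$ of $N$ different bubbles, so they are distinct when $|\e|$ is small.
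\end{proof}

\section{Examples and remarks}\label{sec4}

\noindent The proof of Theorem \ref{mainthm} also identifies the leading term of $\phi_\e$. We keep the notation and the normalization of Section \ref{sec2}.

\begin{remark}
We have $\phi_\e=\e\,(w^\circ+z)\circ\vartheta+O(\e^2)$ in $L^\infty(\R)$. By \eqref{key} and \eqref{affine}, we may take
$$
w^\circ=\sum_{n\ne\pm1}\frac{\hat k_n}{|n|-1}\,e^{in\theta} \qquad \mbox{and} \qquad z=-\Re\left(\frac{\hat b_1}{\hat k_2}\,e^{-i\theta}\right), \quad \mbox{where } b:=\frac12(w^\circ)^2+kw^\circ .
$$
At $(\xi,\mu)=(0,1)$ one has $\partial_\xi\U_{\mu,\xi}=\sin\vartheta$ and $\partial_\mu\U_{\mu,\xi}=-\cos\vartheta$. Thus $\e z\circ\vartheta$ is, to first order, a displacement of the bubble. It takes the place of the adjustment of $(\xi,\mu)$ carried out in \cite{BCFP}.
\end{remark}

\begin{example}
For $\kappa(x)=8x^2/(1+x^2)^2$, considered in \cite[Example 5.1]{BCFP}, we have $k=1-\cos2\theta$, so that $\hat k_1=0$ and $\hat k_2=-\frac12$. Here $w^\circ=-1-\cos2\theta$, and $z=0$ because $b$ contains only even frequencies. Hence, uniformly in $x\in\R$,
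$$
u_\e(x)=\log\frac2{1+x^2}-2\e\left(\frac{1-x^2}{1+x^2}\right)^2+O(\e^2).
$$
\end{example}

\end{document}
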